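\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\W}{\mathbf{W}_{\alpha,\psi}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ka}{\kappa_{n,\alpha}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}

\title{Optimal constants in the rearrangement inequality\\ for Wolff-type potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a rearrangement inequality with optimal constants for the Wolff-type potential of
order $\alpha\in(0,n)$ generated by an arbitrary non-decreasing function $\psi$. Three of its
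four constants are explicit. The fourth one, a dilation factor, is the weak-type constant of the
centred fractional maximal operator. It equals $1$ for $\alpha\ge\min\{2,n-\log_32\}$, and on
the line this range is exact. It is at most $3$ in every dimension for $\alpha\ge1$, which
includes the potentials arising in quasilinear PDEs. In every dimension it exceeds $1$ for
small~$\alpha$.

We also find the best constants in endpoint estimates for classical Wolff potentials, and we prove
the reduction principle on every set of finite measure with no doubling condition on $\psi$.
\end{abstract}

\noindent\textit{Keywords:} Wolff potential, rearrangement, best constant, fractional maximal
operator.\\
\textit{MSC 2020:} 31C15 (42B25, 46E30).

\section{Introduction}

Wolff potentials do for quasilinear elliptic equations what Riesz potentials do for linear ones,
see \cite{HW,KM}. Rearrangement estimates turn questions about their integrability into
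one-dimensional problems. Here we study the constants in these estimates. For nonlinearities of
fast growth they decide to which space the potential belongs.

The classical Wolff potential is
\[
\cW_{\alpha,p}f(x):=\int_0^\infty\Big(r^{\alpha p-n}\int_{B(x,r)}|f|\,dy\Big)^{\frac1{p-1}}\frac{dr}{r}\,,
\qquad p>1\,.
\]
It corresponds to $\psi(y)=y^{1/(p-1)}$ in the family
\begin{equation}\label{def:W}
\W f(x):=\int_0^\infty r^{\alpha-1}\psi\Big(r^{\alpha-n}\int_{B(x,r)}|f|\,dy\Big)\,dr\,,
\qquad 0<\alpha<n\,,
\end{equation}
where $\psi$ is non-decreasing. Solutions to second-order equations of Orlicz growth are
controlled by these potentials with $\alpha=1$, see \cite{CGZG}.

Rearrangement estimates are due to O'Neil \cite{ON} for Riesz potentials and to Cianchi \cite{Ci}
for Havin--Maz'ya potentials. Related bounds with respect to Hausdorff content are given in
\cite{HH}. Borowski, Chlebicka and Miasojedow \cite[Theorem~1]{BCM} proved that for non-decreasing
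and left-continuous $\psi$
\begin{equation}\label{eq:BCM}
(\W f)^*(t)\le C_1\int_t^\infty s^{\frac\alpha n-1}\psi\big(C_2\,s^{\frac\alpha n}f^{**}(s)\big)\,ds
\end{equation}
with some $C_1,C_2$ depending on $\alpha$ and $n$. For radially decreasing $f$ they obtained the
reverse inequality with different constants. If $\psi$ is doubling, the two bounds are comparable.
Otherwise $C_2$ cannot be taken out of $\psi$, and the bounds may be of different orders. For
$\psi(y)=e^y-1$ the value of $C_2$ enters the integrability exponent of the potential, see
Section~\ref{sec:appl}. The proof in \cite{BCM} uses the uncentred fractional maximal operator,
and it gives a value $C_2\ge 2^{n-\alpha}\omega_n^{1-\alpha/n}$, where $\omega_n:=|B(0,1)|$.

\medskip
Our results are stated in Section~\ref{sec:results}. They involve the centred operator
\[
\M_\alpha g(x):=\sup_{r>0}|B(x,r)|^{\frac\alpha n-1}\int_{B(x,r)}|g|\,dy
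\]
and the least constant $\ka$ in the inequality
\begin{equation}\label{def:kappa}
|\{\M_\alpha g>\lambda\}|\le\ka\big(\|g\|_{L^1}/\lambda\big)^{\frac n{n-\alpha}}\,.
\end{equation}
Theorem~\ref{theo:main} is a two-term inequality, in the manner of \cite{ON}, in which no constant
can be decreased. Theorem~\ref{theo:one} returns to the form \eqref{eq:BCM} and shows that the
infimum of the admissible values of $C_2$ is
\[
(\ka\,\omega_n)^{1-\frac\alpha n}\,.
\]
Theorem~\ref{theo:kappa} evaluates or estimates $\ka$. Theorem~\ref{theo:dirac} gives situations
in which the Dirac mass is an exact extremal for the potential itself.

A single Dirac mass shows that $\ka\ge1$. The limit case $\alpha=0$ is the weak type $(1,1)$
constant of the Hardy--Littlewood operator, which dominates every $\ka$. Melas \cite{Me} computed
it for $n=1$. It is $O(n)$ by Stein and Str\"omberg \cite{SS}, and $O(\sqrt n\log n)$ by Spector
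and Stockdale \cite{SpSt}. One can also dominate $\M_\alpha$ by the Riesz potential, whose best
weak-type constant was found by Tang and Wang \cite{TW}. For $\alpha\ge2$ this gives $\ka=1$. That
equality also follows at once from Talenti's theorem \cite{Ta}, and we claim no novelty for it.
For $\alpha<2$ the Riesz potential loses the factor
$\Gamma(\frac\alpha2)\Gamma(\frac{n+2-\alpha}2)/\Gamma(\frac n2)$, which is of order $\sqrt n$
when $\alpha=1$.

We use two other arguments below the order $2$. The first one is a weighted energy inequality for
spherical means. It is exact for the Dirac mass and yields $\kappa_{n,1}\le3$. The second one is an
induction on the number of atoms of a measure, which finds the exact threshold for
$\kappa_{1,\alpha}=1$.

The simplest possible statement, that $\ka=1$ for all $\alpha$, turns out to be false in every
dimension. We do not determine $\ka$ for $\alpha<\min\{2,n-\log_32\}$. In particular, we leave open
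whether $\kappa_{n,1}=1$.

\section{Optimal estimates for potential $\W$}\label{sec:results}

From now on $n\ge1$, $\alpha\in(0,n)$, and
\[
\theta:=\frac\alpha n\,,\qquad a:=\frac1{n\,\omega_n^{\theta}}\,,\qquad b:=\omega_n^{1-\theta}\,.
\]
The function $\psi:[0,\infty)\to[0,\infty]$ is non-decreasing, and $\psi(\infty):=\sup\psi$.
We do not assume that $\psi$ is left-continuous, nor that the level sets of $f$ have finite measure.

\begin{theo}\label{theo:main}
For every $\psi$, every $f\in L^1_{loc}(\rn)$ and every $t>0$ it holds that
\begin{equation}\label{eq:main}
(\W f)^*(\ka t)\le \frac a\theta\,t^\theta\psi\big(b\,t^\theta f^{**}(t)\big)
+a\int_t^\infty s^{\theta-1}\psi\big(b\,s^\theta f^{**}(s)\big)\,ds\,.
\end{equation}
All the constants are optimal. Namely, suppose that positive numbers $k,c,A_1,A_2$ satisfy
\begin{equation}\label{eq:test}
(\W f)^*(kt)\le A_1t^\theta\psi\big(cb\,t^\theta f^{**}(t)\big)
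+A_2\int_t^\infty s^{\theta-1}\psi\big(cb\,s^\theta f^{**}(s)\big)\,ds
\end{equation}
for all $t>0$, all $f\in L^1(\rn)$ and all $\psi=\one_{(\lambda,\infty)}$, $\lambda>0$. Then
\[
c\ge1\qquad\text{and}\qquad k\,c^{\frac n{n-\alpha}}\ge\ka\,.
\]
If $c=1$, then $A_2\ge a$. If $c=1$ and $A_2=a$, then $A_1\ge a/\theta$.
\end{theo}

The first summand in \eqref{eq:main} can be absorbed with no loss inside $\psi$.

\begin{theo}\label{theo:one}
Let $c\ge1$ and $k\,c^{\frac n{n-\alpha}}>\ka$. Then there is $C=C(n,\alpha,k,c)$ such that for all
$\psi$, $f\in L^1_{loc}(\rn)$ and $t>0$
\begin{equation}\label{eq:one}
(\W f)^*(kt)\le C\,a\int_t^\infty s^{\theta-1}\psi\big(cb\,s^\theta f^{**}(s)\big)\,ds\,.
\end{equation}
No such $C$ exists if $c<1$ or $k\,c^{\frac n{n-\alpha}}<\ka$. If $\alpha\ge2$, then
\eqref{eq:one} holds with $k=c=1$ and $C=\frac n\alpha+2$.
\end{theo}

We do not claim that the factor $C$ in \eqref{eq:one} is optimal. The next theorem makes the
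previous two explicit.

\begin{theo}\label{theo:kappa}
\begin{enumerate}
\item[(i)] If $\alpha\ge\min\{2,\,n-\log_32\}$, then $\ka=1$.
\item[(ii)] If $\alpha\ge1$, then $\ka\le3$. More precisely, $\ka\le n/\alpha$ for all $\alpha$,
and for $n\ge3$ and $1\le\alpha<2$
\begin{equation}\label{eq:kappa}
\ka\le\inf_{\tau>0}\Big(\tau^{-\frac n{n-2}}+\frac n{n-2}\,\tau^{\frac\alpha{2-\alpha}}\Big)
\le2+\frac2{n-2}\,.
\end{equation}
\item[(iii)] With $h:=2^{-1/(n-\alpha)}$ we have $\ka\ge\max\{1,\,2h^n+(\frac{1-h}2)^n\}$.
Hence for every $n$ we have $\ka>1$ when $\alpha$ is small, and
\[
\kappa_{1,\alpha}=1\quad\text{if and only if}\quad\alpha\ge1-\log_32\,.
\]
\end{enumerate}
\end{theo}

\begin{rem}
For $\alpha\ge2$ the least admissible $C_2$ in \eqref{eq:BCM} is thus exactly
$\omega_n^{1-\alpha/n}$. For $1\le\alpha<2$ the infimum of the admissible values is at most three
times this number. The infimum in \eqref{eq:kappa} tends to $1$ as $\alpha\to2$, uniformly in $n$.
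To see this, take $\tau=\ve^\ve$ with $\ve=(2-\alpha)/\alpha$.
\end{rem}

For integrable data and superlinear $\psi$, the first summand in \eqref{eq:main} can be dropped
at no cost. Potentials of measures are defined in the obvious way, and $\delta_0$ is the Dirac mass
at the origin.

\begin{theo}\label{theo:dirac}
Let $n\ge3$ and let $f$ range over functions with $\|f\|_{L^1(\rn)}=1$.
\begin{enumerate}
\item[(i)] If $\alpha\ge2$, $\psi(0)=0$ and $\psi(y)/y$ is non-decreasing, then for all $t>0$
\[
(\W f)^*(t)\le(\W\delta_0)^*(t)=a\int_t^\infty s^{\theta-1}\psi(b\,s^{\theta-1})\,ds\,.
\]
\item[(ii)] Let $p>1$ and $2\le\alpha p<n$. The inequality
\[
(\cW_{\alpha,p}f)^*(t)\le(\cW_{\alpha,p}\delta_0)^*(t)
=\frac{p-1}{n-\alpha p}\Big(\frac t{\omega_n}\Big)^{-\frac{n-\alpha p}{n(p-1)}}
\]
holds for all $f$ and $t$ if and only if $p\le2$.
\item[(iii)] Let $1<p\le\frac32$ and $\sigma:=\frac{2(n-1)(p-1)}{n-p}$. For every $\lambda>0$
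\begin{align*}
\int_{\rn}\min\{\cW_{1,p}f,\lambda\}^\sigma dx&\le\int_{\rn}\min\{\cW_{1,p}\delta_0,\lambda\}^\sigma dx<\infty\,,\\
\int_{\rn}\min\{\M_1f,\lambda\}^2dx&\le\int_{\rn}\min\{\M_1\delta_0,\lambda\}^2dx<\infty\,.
\end{align*}
\end{enumerate}
\end{theo}

Approximations of $\delta_0$ show that these bounds are the best possible. The linear case $p=2$
of (ii) is contained in \cite{TW}.

\section{Preliminaries}\label{sec:prel}

We refer to \cite{BS} for rearrangements. Recall that
$f^*(t)=\inf\{\lambda\ge0:|\{|f|>\lambda\}|\le t\}$, and put
\[
F(s):=\int_0^sf^*(y)\,dy=sf^{**}(s)\,.
\]
Then $\int_E|f|\le F(|E|)$. If $|f|\le\Lambda$ outside a set of measure at most $t$, then
$f^*(t)\le\Lambda$.

Let $B_s(x)$ be the open ball of \emph{volume} $s$ centred at $x$. The substitution
$s=\omega_nr^n$ in \eqref{def:W} gives
\begin{equation}\label{eq:Ws}
\W f(x)=a\int_0^\infty s^{\theta-1}\psi\Big(b\,s^{\theta-1}\int_{B_s(x)}|f|\,dy\Big)\,ds\,.
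\end{equation}

For a finite measure $\mu\ge0$, or for an integrable density, we write $m_\mu(x,r):=\mu(B(x,r))$.
When $n\ge3$, we also write
\begin{equation}\label{def:u}
u_\mu(x):=\int_{\rn}|x-y|^{2-n}d\mu(y)=(n-2)\int_0^\infty m_\mu(x,r)\,r^{1-n}dr\,.
\end{equation}
If $\mu_j\to\mu$ weakly, then $m_\mu\le\liminf m_{\mu_j}$ pointwise. Therefore, if $T\mu$ is any of
$\M_\alpha\mu$, $u_\mu$, $\cW_{\alpha,p}\mu$, then Fatou's lemma gives
\begin{equation}\label{eq:lsc}
T\mu\le\liminf_{j\to\infty}T\mu_j\qquad\text{and}\qquad
|\{T\mu>\lambda\}|\le\liminf_{j\to\infty}|\{T\mu_j>\lambda\}|\,.
\end{equation}
By scaling, \eqref{def:kappa} can be restated as
\begin{equation}\label{eq:G}
\ka\,\omega_n=\sup_\mu|G_\alpha(\mu)|\,,\qquad
G_\alpha(\mu):=\{x:\ m_\mu(x,r)>r^{n-\alpha}\text{ for some }r>0\}\,.
\end{equation}
In view of \eqref{eq:lsc}, the supremum is the same whether $\mu$ runs over all probability
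measures, over those with a density in $C_c^\infty$, or over those with finite support. Only radii
$r<1$ can occur in \eqref{eq:G}, so $\ka$ is non-increasing in $\alpha$.

The next fact is a classical special case of Talenti's estimate \cite{Ta}.

\begin{lem}\label{lem:newton}
If $n\ge3$, $0\le g\in L^1(\rn)$ and $\tau>0$, then
$|\{u_g>\tau\}|\le\omega_n(\|g\|_{L^1}/\tau)^{n/(n-2)}$.
\end{lem}

\begin{proof}
By \eqref{eq:lsc} we may take $g\in C_c^\infty$. Then $-\Delta u_g=c_ng$ with
$c_n:=(n-2)n\omega_n$. The function $v=\min\{u_g/\tau,1\}$ vanishes at infinity and equals $1$ on
the compact set $K=\{u_g\ge\tau\}$. The isocapacitary inequality \cite[Chapter~2]{Ma} states that
$c_n(|K|/\omega_n)^{(n-2)/n}\le\int|\nabla v|^2$. On the other hand,
$\int|\nabla v|^2=\tau^{-1}c_n\int vg\le c_n\|g\|_{L^1}/\tau$.
\end{proof}

\section{Properties of potential $\W$. Proofs of Theorems~\ref{theo:main} and~\ref{theo:one}}

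As in \cite{He,BCM}, we treat small and large balls separately. The inequalities are trivial if
$f=0$ or $f^{**}\equiv\infty$, so we assume that $0<F(t)<\infty$. For large balls we only use
$\int_{B_s(x)}|f|\le F(s)$. For small balls we use the standard truncation of $f$ at the level
$f^*(t)$. Fix $t>0$ and let
\[
g:=(|f|-f^*(t))_+\,,\qquad\text{so that}\qquad\|g\|_{L^1}=F(t)-tf^*(t)\,.
\]
For $x\in\rn$ and $z\in(0,1)$ we define
\[
w_x(z):=\frac{z^{\theta-1}}{F(t)}\int_{B_{tz}(x)}|f|\,dy\,,\qquad
q_x(z):=\frac{z^{\theta-1}}{\|g\|_{L^1}}\int_{B_{tz}(x)}g\,dy\,,
\]
where $q_x:=0$ if $g=0$. We also set $P:=b\,t^\theta f^{**}(t)$ and $d\pi(z):=z^{\theta-1}dz$.

\begin{lem}\label{lem:split}
For every $x$ we have $w_x(z)\le\max\{q_x(z),z^\theta\}$ on $(0,1)$, and
\begin{equation}\label{eq:split}
\W f(x)\le a\,t^\theta\int_0^1\psi(Pw_x)\,d\pi
+a\int_t^\infty s^{\theta-1}\psi\big(b\,s^\theta f^{**}(s)\big)\,ds\,.
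\end{equation}
Moreover, for every $k>0$ we have $\sup_zq_x(z)\le(\ka/k)^{1-\theta}$ for all $x$ outside a set of
measure at most $kt$.
\end{lem}

\begin{proof}
Since $|f|\le g+f^*(t)$, we have $w_x(z)\le\eta\,q_x(z)+(1-\eta)z^\theta$ with
$\eta=\|g\|_{L^1}/F(t)\in[0,1]$. Inequality \eqref{eq:split} follows from \eqref{eq:Ws} by
splitting the integral at $s=t$. Finally, if $g\neq0$, then
$q_x\le t^{1-\theta}\M_\alpha g(x)/\|g\|_{L^1}$, and we apply \eqref{def:kappa} with
$\lambda=\|g\|_{L^1}(kt/\ka)^{\theta-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Apply Lemma~\ref{lem:split} with $k=\ka$. Outside a set of measure at most $\ka t$ we have
$w_x\le1$. Since $\pi((0,1))=1/\theta$, inequality \eqref{eq:split} gives \eqref{eq:main}.

Now assume \eqref{eq:test}. If $\psi=\one_{(b\lambda,\infty)}$, then by \eqref{eq:Ws} and the
continuity of $s\mapsto\int_{B_s(x)}|f|$ we have
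\begin{equation}\label{eq:supp}
\{\W f>0\}=\{\M_\alpha f>\lambda\}\,.
\end{equation}
Let $\|f\|_{L^1}=1$ and $\lambda=ct^{\theta-1}$. The right-hand side of \eqref{eq:test} vanishes,
so $|\{\M_\alpha f>\lambda\}|\le kt=k(c/\lambda)^{n/(n-\alpha)}$. Hence
$k\,c^{n/(n-\alpha)}\ge\ka$.

In the rest of the proof $f$ is the indicator function of the ball $B_1(0)$ of volume one. Then
$s^\theta f^{**}(s)=\min\{s^\theta,s^{\theta-1}\}\le1$. For $\lambda=c$ the right-hand side of
\eqref{eq:test} vanishes for all $t$, so $|\{\M_\alpha f>c\}|=0$. The set $\{\M_\alpha f>c\}$ is open
and $\M_\alpha f(0)=1$. Therefore $c\ge1$.

Let $c=1$. Fix $t<1$ and $v$ with $kt<v<1$. Take a small $\lambda$ and put
$S:=\lambda^{-1/(1-\theta)}$. There are $0<s_0<s_1$ such that, for all $x\in B_v(0)$, we have
$B_s(x)\subset B_1(0)$ if $s\le s_0$, and $B_s(x)\supset B_1(0)$ if $s\ge s_1$. Thus, once
$\lambda<s_0s_1^{\theta-1}$, we have $s^{\theta-1}\int_{B_s(x)}f>\lambda$ precisely for
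$\lambda^{1/\theta}<s<S$. It follows that $\W f=\frac a\theta(S^\theta-\lambda)$ on $B_v(0)$. For
small $\lambda$, inequality \eqref{eq:test} gives
\[
\frac a\theta(S^\theta-\lambda)\le A_1t^\theta+\frac{A_2}\theta(S^\theta-t^\theta)\,.
\]
Letting $\lambda\to0$ we get $A_2\ge a$, and also $A_1\ge a/\theta$ when $A_2=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:one}]
The negative assertion is contained in Theorem~\ref{theo:main}. For the positive ones it is enough
to consider $c=1$. Indeed, let $N:=c^{1/(1-\theta)}\ge1$ and apply the case $c=1$ with $kN$ and
$t/N$ in place of $k$ and $t$. It then remains to note that
\[
\int_{t/N}^\infty s^{\theta-1}\psi\big(b\,s^{\theta-1}F(s)\big)\,ds
=N^{-\theta}\int_t^\infty s^{\theta-1}\psi\big(cb\,s^{\theta-1}F(s/N)\big)\,ds
\qquad\text{and}\qquad F(s/N)\le F(s)\,.
\]

Since $F$ is non-decreasing, the last term in \eqref{eq:split} is at least
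$a\,t^\theta\int_1^\infty\psi(Pz^{\theta-1})\,d\pi$. So \eqref{eq:one} holds with $C=1+C'$ provided
that, for $x$ outside a set of measure at most $kt$,
\begin{equation}\label{eq:absorb}
\int_0^1\psi(Pw_x)\,d\pi\le C'\int_1^\infty\psi(Pz^{\theta-1})\,d\pi\,.
\end{equation}
We shall show that for such $x$ we have $w_x\le1$ and
\begin{equation}\label{eq:distr}
\pi\big(\{z<1:\ w_x(z)>e^{-L}\}\big)\le\frac{C'L}{1-\theta}\qquad\text{for all }L>0\,.
\end{equation}
This suffices, because
\[
\pi\big(\{z>1:\ z^{\theta-1}>e^{-L}\}\big)=\tfrac1\theta\big(e^{\theta L/(1-\theta)}-1\big)
\ge\frac L{1-\theta}\,.
\]
By continuity in $L$, the comparison of the two distribution functions extends to closed
half-lines. Then \eqref{eq:absorb} follows from the layer-cake formula. To prove \eqref{eq:distr} we
use the bound $w_x\le\max\{q_x,z^\theta\}$ together with
\begin{equation}\label{eq:easy}
\pi((0,1))=1/\theta\,,\qquad
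\pi\big(\{z<1:\ z^\theta>e^{-L}\}\big)=(1-e^{-L})/\theta\le L/\theta\,.
\end{equation}

\emph{The case $k>\ka$.} Let $\ell:=(1-\theta)\log(k/\ka)>0$. By Lemma~\ref{lem:split} we have
$q_x\le e^{-\ell}$ outside a set of measure at most $kt$. By \eqref{eq:easy}, the left-hand side of
\eqref{eq:distr} is at most $L/\theta$ if $L\le\ell$, and at most $1/\theta\le L/(\theta\ell)$ if
$L>\ell$. So we can take $C'=\frac{1-\theta}\theta\max\{1,1/\ell\}$.

\emph{The case $\alpha\ge2$, $k=1$.} If $g=0$, then \eqref{eq:easy} is enough, so let $g\ne0$.
Write $t=\omega_nR^n$. By Lemma~\ref{lem:newton}, we have $u_g(x)\le\|g\|_{L^1}R^{2-n}$ outside a set
of measure at most $t$. Fix such an $x$, and put
\[
\nu:=1-\tfrac2n\,,\qquad Q(z):=\frac{z^{-\nu}}{\|g\|_{L^1}}\int_{B_{tz}(x)}g\,dy\quad\text{for }z>0\,.
\]
Then $q_x(z)=z^{(\alpha-2)/n}Q(z)\le Q(z)$ for $z<1$. By \eqref{def:u} and the monotonicity of
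$z^\nu Q(z)$,
\[
\nu\int_0^\infty Q\,\frac{dz}z\le1\qquad\text{and}\qquad
\nu\int_{z_0}^\infty Q\,\frac{dz}z\ge Q(z_0)\quad\text{for every }z_0>0\,.
\]
In particular $Q\le1$, whence $w_x\le1$. Suppose that $Z:=\{z<1:Q(z)>e^{-L}\}$ is non-empty.
Splitting the first integral at $z_0=\sup Z$ gives $e^{-L}\big(\nu\int_Z\frac{dz}z+1\big)\le1$.
Therefore $\pi(Z)\le(e^L-1)/\nu$, which is at most $2L/\nu$ for $L\le1$. For $L>1$ we use
$\pi((0,1))\le L/\theta$. Hence \eqref{eq:distr} holds with
$C'=(1-\theta)(\frac1\theta+\frac2\nu)$. Since $1-\theta\le\nu$, we get $1+C'\le\frac n\alpha+2$.
\end{proof}

\section{The constant $\ka$. Proofs of Theorems~\ref{theo:kappa} and~\ref{theo:dirac}}

\subsection{An energy inequality}

For $n\ge3$ we define
\[
\cE_g(x):=(2n-2)\int_0^\infty m_g(x,r)^2\,r^{1-2n}\,dr\,.
\]
Since $m_g$ is non-decreasing in $r$, we have
\begin{equation}\label{eq:EM}
\sup_{r>0}\big(r^{1-n}m_g(x,r)\big)^2\le\cE_g(x)\,.
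\end{equation}
For $\delta_0$ both sides equal $|x|^{2-2n}$.

As in the Calder\'on--Zygmund method and its potential-theoretic version in \cite{SpSt}, we prove an
$L^2$ estimate outside a set of controlled measure. The computation is a weighted form of the
classical energy identity for the Euler--Poisson--Darboux equation, which is satisfied by spherical
means. The weight produces an extra term, and this term has the right sign.

\begin{prop}\label{prop:energy}
Let $n\ge3$, $0\le g\in C_c^\infty(\rn)$ and $\|g\|_{L^1}=1$. Then for all $\tau,\lambda>0$
\begin{equation}\label{eq:energy}
\int_{\{u_g\le\tau\}}\cE_g\,dx\le\frac{n\,\omega_n}{n-2}\,\tau
\end{equation}
and
\begin{equation}\label{eq:energy2}
\int_{\rn}\min\{\cE_g,\lambda\}\,dx\le\int_{\rn}\min\{|x|^{2-2n},\lambda\}\,dx\,.
\end{equation}
\end{prop}

\begin{proof}
Write $u=u_g$ and $m=m_g$. Let $U(x,r)$ be the mean of $u$ over $\partial B(x,r)$, with
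$U(x,0)=u(x)$. The function $U$ is smooth. From $-\Delta u=(n-2)n\omega_n\,g$ we get
\[
\partial_rU=-(n-2)\,r^{1-n}m\le0\,,\qquad\Delta U=-(n-2)\,r^{1-n}\partial_rm\,,
\]
where $\nabla$ and $\Delta$ act in $x$. In particular $U\le u$. For bounded $r$, the function
$\partial_rU$ vanishes for $x$ outside a fixed compact set, and $|\nabla U|=O(|x|^{1-n})$ at
infinity.

Let $\Phi\in C^1([0,\infty))$ be nonnegative, non-increasing and compactly supported. Set
\[
D(r):=\int_{\rn}\Phi(U)\,|\nabla U|^2\,dx\,.
\]
Differentiating and integrating by parts, we obtain
\begin{align*}
D'(r)&=\int_{\rn}\Big(\Phi'(U)\,\partial_rU\,|\nabla U|^2+2\Phi(U)\,\nabla U\cdot\nabla\partial_rU\Big)\,dx\\
&=-\int_{\rn}\Phi'(U)\,\partial_rU\,|\nabla U|^2\,dx-2\int_{\rn}\Phi(U)\,\partial_rU\,\Delta U\,dx\,.
\end{align*}
We have $\Phi'(U)\,\partial_rU\ge0$ and $\Phi(U)\ge\Phi(u)$, while
$2\,\partial_rU\,\Delta U=(n-2)^2r^{2-2n}\partial_r(m^2)\ge0$. Therefore
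\[
D'(r)\le-(n-2)^2\int_{\rn}\Phi(u)\,r^{2-2n}\partial_r(m^2)\,dx\,.
\]
An integration by parts in $r$ shows that $\int_0^\infty r^{2-2n}\partial_r(m^2)\,dr=\cE_g$. Put
$\chi(y):=\int_0^y\Phi$. Since $D\ge0$, we conclude that
\[
(n-2)^2\int_{\rn}\Phi(u)\,\cE_g\,dx\le D(0)=\int_{\rn}\chi(u)(-\Delta u)\,dx
\le(n-2)n\omega_n\int_0^\infty\Phi(y)\,dy\,.
\]
Taking $\Phi\ge\one_{[0,\tau]}$ with $\int_0^\infty\Phi$ arbitrarily close to $\tau$ gives
\eqref{eq:energy}.

Now write $\lambda=\rho^{2-2n}$ and take $\tau=\rho^{2-n}$. By Lemma~\ref{lem:newton} and
\eqref{eq:energy},
\[
\int_{\rn}\min\{\cE_g,\lambda\}\,dx\le\lambda\,|\{u>\tau\}|+\int_{\{u\le\tau\}}\cE_g\,dx
\le\lambda\,\omega_n\rho^n+\frac{n\,\omega_n}{n-2}\,\rho^{2-n}\,.
\]
The last expression equals the right-hand side of \eqref{eq:energy2}.
\end{proof}

\subsection{Measures with finite support}

Let $\gamma>0$ and let $\mu=\sum_{i=1}^N\mu_i\delta_{y_i}$ with $\mu_i>0$. We call a closed ball
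$\overline B(x,r)$, $r>0$, \emph{admissible} if $r\le\mu(\overline B(x,r))^\gamma$. The set of
centres of admissible balls is the compact set
\begin{equation}\label{def:E}
E(\mu)=\bigcup_{\emptyset\ne I\subset\{1,\dots,N\}}\ \bigcap_{i\in I}\overline B(y_i,\mu_I^\gamma)\,,
\qquad\mu_I:=\sum_{i\in I}\mu_i\,.
\end{equation}
For $\gamma=1/(n-\alpha)$ the set $G_\alpha(\mu)$ is given by the same formula with open balls, so
$|G_\alpha(\mu)|=|E(\mu)|$.

\begin{lem}\label{lem:line}
If $n=1$ and $\gamma\ge\log_23$, then $|E(\mu)|\le2\mu(\R)^\gamma$.
\end{lem}

\begin{proof}
Let $h:=2^{-\gamma}\le\frac13$. We have
\begin{equation}\label{eq:key}
(1-v)^\gamma+2v^\gamma\le1\qquad\text{for }0\le v\le\tfrac12\,,
\end{equation}
because the left-hand side is convex and takes the values $1$ and $3h$ at the endpoints.

We use induction on the number of atoms, the zero measure being trivial. By scaling we may assume
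that $\mu(\R)=1$. Choose an atom $y_0$ such that both $(-\infty,y_0)$ and $(y_0,\infty)$ have mass at
most $\frac12$. Then $E(\mu)=E_-\cup E_0\cup E_+$, where the three sets consist of the centres of
admissible intervals that lie to the left of $y_0$, contain $y_0$, and lie to the right of $y_0$,
respectively. The set $E_0$ is non-empty and compact, since it is given by \eqref{def:E} with the
sets $I$ that contain the index of $y_0$.

Take an admissible interval that contains $y_0$ and is centred at $\min E_0$, and let $y_+$ be its
largest atom. Take one that contains $y_0$ and is centred at $\max E_0$, and let $y_-$ be its
smallest atom. Then $y_-\le y_0\le y_+$. Hence the numbers
\[
v_-:=\mu((-\infty,y_-))\qquad\text{and}\qquad v_+:=\mu((y_+,\infty))
\]
are at most $\frac12$. The radii of the two intervals are at most $(1-v_+)^\gamma$ and
$(1-v_-)^\gamma$, respectively. Therefore
\[
E_0\subset[\xi_-,\xi_+]\,,\qquad\xi_-:=y_+-(1-v_+)^\gamma\,,\qquad\xi_+:=y_-+(1-v_-)^\gamma\,.
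\]

We estimate $|E(\mu)|$ in two ways. The inductive hypothesis gives $|E_\pm|\le2h$, so
\begin{equation}\label{eq:A}
|E(\mu)|\le(1-v_-)^\gamma+(1-v_+)^\gamma-(y_+-y_-)+4h\,.
\end{equation}
Next, consider an admissible interval to the left of $y_0$. Its radius is at most $h$. Either it
contains an atom from $[y_-,y_0)$, and then its centre lies in $[y_--h,y_0]$, or it is admissible for
the restriction of $\mu$ to $(-\infty,y_-)$. The same reasoning applies on the right. Using the
inductive hypothesis again, we get
\begin{equation}\label{eq:B}
|E(\mu)|\le\max\{\xi_+,\,y_++h\}-\min\{\xi_-,\,y_--h\}+2v_-^\gamma+2v_+^\gamma\,.
\end{equation}
There are four cases, according to the values of the maximum and the minimum.
\begin{itemize}
\item If they are $\xi_+$ and $\xi_-$, then \eqref{eq:B} and \eqref{eq:key} give
$|E(\mu)|\le2-(y_+-y_-)\le2$.
\item If they are $y_++h$ and $\xi_-$, then
$|E(\mu)|\le h+(1-v_+)^\gamma+2v_+^\gamma+2v_-^\gamma\le1+3h\le2$.
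\item The case of $\xi_+$ and $y_--h$ is symmetric to the previous one.
\item If they are $y_++h$ and $y_--h$, we add \eqref{eq:A} to \eqref{eq:B}. The term $y_+-y_-$
cancels, and \eqref{eq:key} gives $2|E(\mu)|\le2+6h\le4$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:space}
If $n\ge1$, $\gamma\ge\log_23$ and $\mu(\rn)=1$, then $|E(\mu)|\le\omega_n$.
\end{lem}

\begin{proof}
Fix the masses $\mu_i$, and regard the set \eqref{def:E} as a function $E(y)$ of the positions
$y=(y_1,\dots,y_N)$. Its measure is bounded, continuous in $y$ and invariant under translations.
Hence for $\ve>0$ the function
\[
J(y):=|E(y)|-\ve\sum_{i,j}|y_i-y_j|^2
\]
attains its maximum at some $\bar y$. By \eqref{def:E}, every $1$-Lipschitz map $T$ between Euclidean
spaces satisfies $T(E(y))\subset E(Ty_1,\dots,Ty_N)$.

Let $e$ be a unit vector. We claim that the compact set $K:=\{x\cdot e:x\in E(\bar y)\}$ is an
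interval. Suppose that $\xi_1<\xi_2$ belong to $K$ and $(\xi_1,\xi_2)\cap K=\emptyset$. The atoms
belong to $E(\bar y)$, so none of them lies in the slab $\{\xi_1<x\cdot e<\xi_2\}$. There are atoms
on both sides of the slab. Otherwise we could move a point of $E(\bar y)$ from the side without atoms
into the slab, parallel to $e$, and this would bring it closer to every atom. The map
\[
Tx:=x-\min\{(x\cdot e-\xi_1)_+,\,\xi_2-\xi_1\}\,e
\]
is $1$-Lipschitz and preserves the measure of $E(\bar y)$. It strictly decreases the distance between
atoms on opposite sides. This contradicts the maximality of $J(\bar y)$.

Now apply Lemma~\ref{lem:line} to the image of the measure under $x\mapsto x\cdot e$. It shows that
the interval $K$ has length at most $2$. As $e$ is arbitrary, $E(\bar y)$ has diameter at most $2$,
and the isodiametric inequality gives $|E(\bar y)|\le\omega_n$. Thus $J(y)\le\omega_n$ for every
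$y$, and we let $\ve\to0$.
\end{proof}

We can now estimate $\ka$.

\begin{proof}[Proof of Theorem~\ref{theo:kappa}]
We use \eqref{eq:G}. Let $g\in C_c^\infty$ be a probability density and let $x\in G_\alpha(g)$, so
that $m_g(x,r)>r^{n-\alpha}$ for some $r<1$. If $n\ge3$, then
\begin{equation}\label{eq:ulow}
u_g(x)\ge r^{2-n}m_g(x,r)>r^{2-\alpha}\,.
\end{equation}

(i) The Dirac mass gives $\ka\ge1$. If $\alpha\ge2$, then \eqref{eq:ulow} shows that
$G_\alpha(g)\subset\{u_g>1\}$, and Lemma~\ref{lem:newton} gives $\ka\le1$. If $n-\alpha\le\log_32$,
we use measures with finite support and Lemma~\ref{lem:space} with $\gamma=1/(n-\alpha)$.

(ii) We have $\int_{B(x,1)}|x-y|^{\alpha-n}g(y)\,dy>1$ on $G_\alpha(g)$. Integration in $x$ gives
$|G_\alpha(g)|\le n\omega_n/\alpha$.

Let $n\ge3$ and $1\le\alpha<2$. If $x\in G_\alpha(g)$ and $u_g(x)\le\tau$, then
$r<\tau^{1/(2-\alpha)}$ by \eqref{eq:ulow}. Hence, by \eqref{eq:EM},
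\[
\cE_g(x)>r^{2-2\alpha}\ge\tau^{-\frac{2\alpha-2}{2-\alpha}}\,.
\]
Lemma~\ref{lem:newton} and \eqref{eq:energy} now yield
\[
|G_\alpha(g)|\le|\{u_g>\tau\}|+\tau^{\frac{2\alpha-2}{2-\alpha}}\int_{\{u_g\le\tau\}}\cE_g\,dx
\le\omega_n\Big(\tau^{-\frac n{n-2}}+\frac n{n-2}\,\tau^{\frac\alpha{2-\alpha}}\Big).
\]
This is the first inequality in \eqref{eq:kappa}, and the second is the case $\tau=1$. The bound
$\ka\le3$ follows from $\ka\le n/\alpha$ if $n\le3$, and from \eqref{eq:kappa} and (i) if $n\ge4$.

(iii) We use two equal atoms, a test familiar from the case $\alpha=0$, cf.\ \cite{Al,Me}. Let $e$
be a unit vector and $\mu=\frac12\delta_0+\frac12\delta_{(1+h)e}$. The set $E(\mu)$ contains the two
balls of radius $h$ centred at the atoms, and the ball of radius $\frac{1-h}2$ centred at their
midpoint. These three balls have disjoint interiors, which gives the lower bound. As $\alpha\to0$,
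the bound tends to a number greater than $1$. For $n=1$ it equals $\frac{1+3h}2$, which exceeds $1$
exactly when $\alpha<1-\log_32$.
\end{proof}

\subsection{Extremality of the Dirac mass}

\begin{lem}\label{lem:profile}
Let $0<d\le k$, $\beta\ge0$ and $\rho>0$. Let $m:(0,\infty)\to[0,1]$ be continuous and
non-decreasing, with $k\int_0^\infty m(r)\,r^{-k-1}dr\le\rho^{-k}$. If $\psi(0)=0$ and $\psi(y)/y$ is
non-decreasing, then
\[
\int_0^\infty r^{\beta-1}\psi\big(r^{-d}m(r)\big)\,dr\le\int_\rho^\infty r^{\beta-1}\psi(r^{-d})\,dr\,.
\]
\end{lem}

\begin{proof}
Rescaling $r$ and $\psi$, we may assume that $\rho=1$. By the layer-cake formula for $\psi(y)/y$ and
a passage to the limit in $\lambda$, it suffices to consider $\psi(y)=y\one_{(\lambda,\infty)}(y)$
with $\lambda>0$.

Let $r_\lambda:=\lambda^{-1/d}$ and $Z:=\{r:r^{-d}m(r)>\lambda\}$. Then $Z\subset(0,r_\lambda)$, and
we may assume that $Z\neq\emptyset$. For $r_0:=\sup Z$ we have
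\[
k\int_{r_0}^\infty m\,r^{-k-1}dr\ge m(r_0)\,r_0^{-k}\ge\lambda r_0^{d-k}\ge\lambda r_\lambda^{d-k}
=r_\lambda^{-k}\,.
\]
Hence $r_\lambda\ge1$ and $k\int_Zm\,r^{-k-1}dr\le1-r_\lambda^{-k}$. In other words, the function
\[
\varphi(r):=\big(m(r)\one_Z(r)-\one_{(1,r_\lambda)}(r)\big)\,r^{-k-1}
\]
satisfies $\int_0^\infty\varphi\le0$. It is nonnegative for $r<1$ and nonpositive for $r>1$. As
$\beta+k-d\ge0$, it follows that
$\int_0^\infty r^{\beta+k-d}\varphi(r)\,dr\le\int_0^\infty\varphi\le0$. This is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dirac}]
We may assume that $f\ge0$. Let $t=\omega_n\rho^n$. By Lemma~\ref{lem:newton} we have
$u_f(x)\le\rho^{2-n}$ outside a set of measure at most $t$. For such $x$, formula \eqref{def:u} shows
that Lemma~\ref{lem:profile} applies to $m=m_f(x,\cdot)$ with $k=n-2$. The choice $d=n-\alpha$,
$\beta=\alpha$ gives (i). The choice $d=n-\alpha p$, $\beta=0$, $\psi(y)=y^{1/(p-1)}$ gives the
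inequality in (ii) for $p\le2$.

Let $p>2$. Put $q:=\frac1{p-1}<1$ and $\varsigma:=q(n-\alpha p)$. Take
$\mu=\frac12(\delta_{\ve e}+\delta_{-\ve e})$ with $|e|=1$, and let $\rho_1\le\rho_2$ be the
distances from $x$ to the atoms. Then
\[
\varsigma\,\cW_{\alpha,p}\mu(x)=2^{-q}\rho_1^{-\varsigma}+(1-2^{-q})\rho_2^{-\varsigma}\,.
\]
This exceeds $1$ for $|x|<1-\ve$. For $\frac12\le|x|\le2$ it equals
\[
|x|^{-\varsigma}\Big(1+\varsigma\,(2^{1-q}-1)\,\ve\,\frac{|x\cdot e|}{|x|^2}+O(\ve^2)\Big).
\]
Since $2^{1-q}>1$, the set $\{\varsigma\,\cW_{\alpha,p}\mu>1\}$ has measure greater than $\omega_n$
for small $\ve$. By \eqref{eq:lsc} the same is true for some mollification $f$ of $\mu$. For this $f$
we have $(\cW_{\alpha,p}f)^*(\omega_n)>1/\varsigma=(\cW_{\alpha,p}\delta_0)^*(\omega_n)$.

It remains to prove (iii). By \eqref{eq:lsc} and Fatou's lemma we may take $f\in C_c^\infty$. Apply
Lemma~\ref{lem:profile} to $m=m_f(x,\cdot)^2$ with
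\[
k=2n-2\,,\quad d=2(n-p)\,,\quad\beta=0\,,\quad\rho^{-k}=\cE_f(x)\,,\quad\psi(y)=y^{\frac1{2(p-1)}}\,.
\]
This $\psi$ is allowed because $p\le\frac32$. Together with \eqref{eq:EM}, we obtain
\[
(\cW_{1,p}f)^\sigma\le\Big(\frac{p-1}{n-p}\Big)^\sigma\cE_f\,,\qquad
(\M_1f)^2\le\omega_n^{\frac2n-2}\,\cE_f\,.
\]
For $\delta_0$ both relations are equalities, and $\cE_{\delta_0}(x)=|x|^{2-2n}$. The claim now
follows from \eqref{eq:energy2}.
\end{proof}

\section{Potentials given by non-doubling functions}\label{sec:appl}

\subsection{Exponential growth}

The function $\psi(y)=e^y-1$ is the inverse of the derivative of $G(t)=(1+t)\log(1+t)-t$. For this
$\psi$, inequality \eqref{eq:BCM} gives the estimate below with $C_2$ in place of $b$, that is, with a
worse exponent.

\begin{coro}
Let $\psi(y)=e^y-1$, $\alpha<n/2$ and $A>\theta/b$. If $f\in L^1(\rn)$ and
$s^\theta f^{**}(s)\le A\log\frac1s$ for small $s$, then $(\W f)^*(t)=O(t^{\theta-bA})$ as $t\to0$.
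The exponent is sharp.
\end{coro}

\begin{proof}
The estimate follows from \eqref{eq:main}. The integral there converges at infinity since
$2\theta<1$.

For sharpness, let $f\ge0$ be integrable and radially non-increasing, with
$F(s)=As^{1-\theta}\log\frac1s$ for small $s$. Fix a large $K$. For small $|x|$ and
$K|x|\le r\le2K|x|$, the inclusion $B(0,r-|x|)\subset B(x,r)$ gives
\[
r^{\alpha-n}m_f(x,r)\ge A_K\log\frac1{\omega_nr^n}\,,\qquad A_K:=(1-1/K)^{n-\alpha}\,bA\,.
\]
Integrating over these $r$ in \eqref{def:W}, we get $(\W f)^*(t)\ge c_K\,t^{\theta-A_K}$ for small
$t$. Finally, $A_K\to bA$ as $K\to\infty$.
\end{proof}

\subsection{The reduction principle on general sets}

In \cite[Theorems~2 and~4]{BCM}, the necessity of a Hardy-type inequality is proved for
$\Omega=\rn$, and for open sets of finite measure under doubling assumptions. Neither doubling nor
openness is needed. As in \cite{BCM}, we denote by $\overline X,\overline Y$ the representation spaces
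on $(0,|\Omega|)$, and all functions are extended by zero.

\begin{theo}
Let $\psi$ be non-decreasing, and let $\Omega\subset\rn$ be a measurable set such that either
$0<|\Omega|<\infty$ or $\liminf_{r\to\infty}r^{-n}|\Omega\cap B(0,r)|>0$. For quasi-normed
rearrangement invariant spaces $X(\Omega)$ and $Y(\Omega)$ the following are equivalent.
\begin{enumerate}
\item[(i)] There is $c>0$ such that for all nonnegative $\phi\in\overline X$
\[
\|H\phi\|_{\overline Y}\le c\,\|\phi\|_{\overline X}\,,\qquad\text{where}\quad
H\phi(t):=\int_t^\infty s^{\theta-1}\psi\Big(s^{\theta-1}\int_0^s\phi(y)\,dy\Big)\,ds\,.
\]
\item[(ii)] There is $c>0$ such that $\|\W f\|_{Y(\Omega)}\le c\,\|f\|_{X(\Omega)}$ for all
$f\in X(\Omega)$.
\end{enumerate}
\end{theo}

\begin{proof}
As in \cite{BCM}, (i) implies (ii) by Theorem~\ref{theo:one} with $k=1$.

Assume (ii). Since $H\phi\le H\phi^*$, we may take $\phi=\phi^*$. Put $\Phi(s):=\int_0^s\phi$. Let
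$x_0$ be a density point of $\Omega$ and let $v(r):=|\Omega\cap B(x_0,r)|$. By the assumption on
$\Omega$, there is $\eta\in(0,1)$ such that
\[
v(r)\ge\eta\min\{\omega_nr^n,|\Omega|\}\qquad\text{for all }r>0\,.
\]
The map $x\mapsto v(|x-x_0|)$ pushes the Lebesgue measure on $\Omega$ forward to the Lebesgue measure
on $(0,|\Omega|)$. Let $K:=2^{n-\alpha}/(b\eta)$ and $f(x):=K\phi(v(|x-x_0|))$ for $x\in\Omega$. Then
$f^*=K\phi$. By the concavity of $\Phi$,
\[
\int_{B(x_0,r)}f\,dy=K\Phi(v(r))\ge K\eta\,\Phi(\omega_nr^n)\,.
\]
Let $t=\omega_n\rho^n<|\Omega|$ and $x\in B(x_0,\rho)$. For $r\ge2\rho$ we have
$B(x,r)\supset B(x_0,r/2)$. The substitution $s=\omega_n(r/2)^n$ in \eqref{def:W} therefore gives
$\W f(x)\ge2^\alpha a\,H\phi(t)$. Since $v(\rho)\ge\eta t$, for a fixed integer $N>1/\eta$ we obtain
\[
2^\alpha a\,H\phi(t)\le(\one_\Omega\W f)^*(t/N)\qquad\text{for }0<t<|\Omega|\,.
\]
The dilation $h\mapsto h(\cdot/N)$ is bounded on $\overline Y$, because $h(\cdot/N)$ is equimeasurable
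with a sum of $N$ disjointly supported copies of $h\one_{(0,|\Omega|/N)}$. Thus
\[
\|H\phi\|_{\overline Y}\le C\|\W f\|_{Y(\Omega)}\le CcK\|\phi\|_{\overline X}\,.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Al} J.~M. Aldaz, Remarks on the Hardy--Littlewood maximal function,
\emph{Proc. Roy. Soc. Edinburgh Sect. A} 128 (1998), 1--9.

\bibitem{BS} C. Bennett, R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem{BCM} M. Borowski, I. Chlebicka, B. Miasojedow, Boundedness of Wolff-type potentials and
applications to PDEs, arXiv preprint, September 2022.

\bibitem{CGZG} I. Chlebicka, F. Giannetti, A. Zatorska-Goldstein, Wolff potentials and local behavior
of solutions to elliptic problems with Orlicz growth and measure data, \emph{Adv. Calc. Var.} 17
(2024).

\bibitem{Ci} A. Cianchi, Nonlinear potentials, local solutions to elliptic equations and
rearrangements, \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 10 (2011), 335--361.

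\bibitem{HH} P. Harjulehto, R. Hurri-Syrj\"anen, A note on new mapping properties for Wolff
potential, arXiv:2607.04947.

\bibitem{He} L.~I. Hedberg, On certain convolution inequalities, \emph{Proc. Amer. Math. Soc.} 36
(1972), 505--510.

\bibitem{HW} L.~I. Hedberg, T.~H. Wolff, Thin sets in nonlinear potential theory,
\emph{Ann. Inst. Fourier} 33 (1983), 161--187.

\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear
elliptic equations, \emph{Acta Math.} 172 (1994), 137--161.

\bibitem{Ma} V. Maz'ya, \emph{Sobolev Spaces with Applications to Elliptic Partial Differential
Equations}, 2nd ed., Springer, 2011.

\bibitem{Me} A.~D. Melas, The best constant for the centered Hardy--Littlewood maximal inequality,
\emph{Ann. of Math.} 157 (2003), 647--688.

\bibitem{ON} R. O'Neil, Convolution operators and $L(p,q)$ spaces, \emph{Duke Math. J.} 30 (1963),
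129--142.

\bibitem{SpSt} D. Spector, C.~B. Stockdale, The weak-type $(1,1)$ bound for the Hardy--Littlewood
maximal function is $O(\sqrt n\log n)$, arXiv:2609.05377.

\bibitem{SS} E.~M. Stein, J.-O. Str\"omberg, Behavior of maximal functions in $\R^n$ for large $n$,
\emph{Ark. Mat.} 21 (1983), 259--269.

\bibitem{Ta} G. Talenti, Elliptic equations and rearrangements,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} 3 (1976), 697--718.

\bibitem{TW} H. Tang, Y. Wang, Sharp weak estimates for Riesz potentials: maximizers and stability,
arXiv:2608.31043.

\end{thebibliography}

\end{document}
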